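\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{ithm}{Theorem}
\renewcommand{\theithm}{\Alph{ithm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\F}{\mathbf F}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Zbar}{\overline{\Z}}
\newcommand{\Fbar}{\overline{\F}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
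\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Lifts on globally realizable components]{A short proof of the lifting theorem for globally realizable components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p>2(n+1)$ be prime. Calegari, Emerton and Gee proved, for $n$ odd or $n=2$, that an odd polarizable $n$-dimensional mod~$p$ Galois representation satisfying the Taylor--Wiles hypotheses lifts to a compatible system with any prescribed globally realizable local components. We give a short proof, which works for every~$n$.
\end{abstract}
\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Results}
This paper is about lifting a mod~$p$ Galois representation to a compatible system whose behaviour is prescribed at every finite place. We begin with the terminology of \cite{CEG}.

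Let $F$ be an imaginary CM field, with maximal totally real subfield $F^+$. A representation $\bar s\colon G_F\to\GL_n(\Fbar_p)$ is \emph{reasonable} if it is polarizable and odd, its restriction to $G_{F(\zeta_p)}$ is irreducible, $\zeta_p\notin F$, and $p>2(n+1)$. It then prolongs to $\bar\rho\colon G_{F^+}\to\cG_n(\Fbar_p)$, where $\cG_n$ is the group of \cite{CHT}. A \emph{component} at a finite place $v$ of $F^+$ is an irreducible component of the generic fibre of the ring of lifts of $\bar\rho|_{G_{F_v^+}}$ with a given multiplier and inertial type. If $v\mid p$, the lifts are required to be potentially semistable of a given Hodge type.

Call a polarized representation \emph{good} if it is irreducible and belongs, with its multiplier, to an odd, regular, polarized, weakly irreducible compatible system. A component at $v\mid p$ is \emph{globally realizable} if some good $p$-adic representation with reasonable reduction, over some CM field, gives a point of it at some place. Nothing is assumed about the other places, and the field need not be related to~$F$.

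\begin{ithm}\label{thm:A}
Let $n\ge1$. Let $\bar s\colon G_F\to\GL_n(\Fbar_p)$ be reasonable, with prolongation $\bar\rho$, and let $\mu$ be a de Rham lift of its multiplier. Let $S$ be a finite set of finite places of $F^+$, containing those above $p$, outside which $\bar s$ and $\mu$ are unramified. For $v\in S$ let $C_v$ be a component with multiplier $\mu$, globally realizable if $v\mid p$.

Then $\bar\rho$ has a lift $\rho$ with multiplier $\mu$ which lies on $C_v$ for all $v\in S$, and whose underlying representation $s$ of $G_F$ is unramified outside $S$. Every such $(s,\mu)$ belongs to an odd, regular, polarized, weakly irreducible compatible system.
\end{ithm}

For $n$ odd or $n=2$ this is the main theorem of \cite{CEG}, together with the potential automorphy theorem deduced from it there. The main step of our proof is the following statement.

\begin{ithm}\label{thm:B}
Let $M$ be a CM field, and let $a,b$ be odd, polarized, de Rham $p$-adic representations of $G_M$, of dimensions $n<m$. Suppose that the Zariski closure of the image of $b$ contains $\SL_m$. If $a\otimes b$ is good, then so are $a$ and~$b$.
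\end{ithm}

\subsection{History and motivation}
Lifts with prescribed ramification were constructed for modular forms by Diamond and Taylor \cite{DT}. The method now in use is that of Khare and Wintenberger \cite{KW}: Galois cohomology bounds the dimension of a deformation ring from below, an automorphy lifting theorem over a larger field shows that the ring is finite, and so it has a point. Brauer induction puts that point in a compatible system \cite{Die04}. Barnet-Lamb, Gee, Geraghty and Taylor \cite{BLGGT} combined this with Harris's tensor product trick \cite{Har} to treat potentially diagonalizable components.

The central idea of \cite{CEG} is that two representations can exchange a local component without changing the component of their tensor product. One recovers the new factors by passing to a second prime in the compatible system of the product. We take this idea from \cite{CEG}, as well as the use of Galois conjugates to spread a component over all places above~$p$. We use none of the results of that paper.

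We know of no other proof of the theorem. In dimension two, over totally real fields, Emerton, Gee, Pan and Zhu \cite{EGPZ} construct lifts on arbitrary components, without placing them in compatible systems. Dieulefait \cite{Die26} applies their theorem and that of \cite{CEG} to modularity lifting. The relation $\approx$ of \S\ref{ss:approx} is a variant of the relation $\sim$ of \cite{BLGGT}, and is close to the potential connectedness of \cite{Die26}.

\subsection{A sketch of the proof}
Much of the work in \cite{CEG} arises because the two tensor factors have the same dimension. We instead move components through an auxiliary representation $b$ of dimension $m=2n$, which holds an $n$-dimensional component $C$ in the form $C\otimes D$, with $D$ a sum of two characters. There are three new points.

First, as $m>n$, the roots of $\SL_m$ are exactly the nonzero weights of multiplicity $n$ in $\ad(a\otimes b)$. By Hui's theorem on formal characters \cite{Hui}, they are therefore visible at every prime, and every member of the compatible system factors. Nothing is needed about the monodromy of $a$. This replaces the Larsen--Pink classification, the separate treatment of $\mathrm{Sp}_4$, the auxiliary primes which force strong irreducibility, and the inert prime which distinguishes the factors.

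Second, the factors are odd. By Allen's theorem \cite{All}, the adjoint Selmer group of the product vanishes, and so does its dual. The same then holds for each factor, and the Euler characteristic formula determines the sign. This reads the ``numerical coincidence'' of \cite[\S1]{CHT} backwards, and it removes the condition on~$n$.

Third, we take $\bar b$ to be induced from a cubic character of a field which is not CM. Its image has order prime to $p$, so tensoring with it raises no question of adequacy. Yet all its regular de Rham lifts have monodromy containing $\SL_m$.

Two swaps with $b$ copy components from one $n$-dimensional representation to another (Proposition~\ref{prop:copy}). To prove Theorem~\ref{thm:A}, we collect the given components on lifts of a symmetric power of the $p$-torsion of an elliptic curve, which is irreducible over every CM field. We then copy them to a lift of~$\bar s$.

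\subsection{Notation, conventions, and background material}
Number fields lie in $\Qbar\subset\mathbf C$, and $c$ is complex conjugation. CM fields are imaginary. We write $\varepsilon$ for the cyclotomic character and $\delta$ for the quadratic character of $F/F^+$. Global representations are continuous and ramified at finitely many places. Coefficient fields are enlarged whenever necessary; $\cO$ is the $p$-adic coefficient ring, $\varpi$ a uniformizer, and $\F$ the residue field. The \emph{monodromy group} of a representation is the Zariski closure of its image.

\subsubsection{Polarizable representations}
Let $r$ be a $d$-dimensional representation of $G_F$. A \emph{polarization} of $r$, with \emph{multiplier} a character $\mu$ of $G_{F^+}$, is a perfect pairing with
\[
\langle u,u'\rangle=-\mu(c)\langle u',u\rangle,\qquad
\langle r(g)u,r(cgc)u'\rangle=\mu(g)\langle u,u'\rangle .
\]
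This is equivalent to a prolongation $G_{F^+}\to\cG_d$ \cite[Lem.~2.1.1]{CHT}. The prolongation attaches to each complex conjugation $c_v\in G_{F^+}$ a pairing of sign $-\mu(c_v)$. It also makes $\ad r$ a $G_{F^+}$-module, on which $c_v$ acts as minus the adjoint for that pairing. We call $r$ \emph{odd} if every $\mu(c_v)$ is $-1$. A tensor product of polarized representations is polarized, with multiplier $\mu_1\mu_2\delta$.

\subsubsection{Compatible systems}
Compatible systems are the weakly compatible systems of \cite[\S5.1]{BLGGT}. \emph{Regular} means that the Hodge--Tate weights at each embedding are distinct. A system is \emph{weakly irreducible} if all its members above $l$ are irreducible for a set of primes $l$ of positive density.

Call a $d$-dimensional $l$-adic representation of $G_F$ \emph{convenient} if $l>2(d+1)$ is unramified in $F$, the representation is crystalline above $l$ with the weights at each embedding in an interval of length $l-2$, and its reduction is irreducible on $G_{F(\zeta_l)}$.

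\begin{thm}[\cite{BLGGT,PT}]\label{thm:systems}
Let $F$ be a CM field.
\begin{enumerate}
\item For an odd, regular, polarized compatible system over $F$, the following are equivalent: it is weakly irreducible; it is pure and has an irreducible member; it becomes cuspidal automorphic over a CM extension $L$. One may take $L/F$ linearly disjoint from any given finite extension, and $L$ Galois over any given subfield over which $F$ is Galois.
\item Such a system has a convenient member.
\item An odd, regular, polarized, convenient representation is good.
\end{enumerate}
\end{thm}

For (1) see \cite[Thms.~4.5.1, 5.4.1, Cor.~5.4.3]{BLGGT} and \cite[Thms.~1.7, 2.1]{PT}; for (2), \cite[Prop.~5.3.2]{BLGGT}; and for (3), \cite[Lem.~1.4.3, Thms.~4.5.1, 5.5.1]{BLGGT}.

Goodness is preserved by conjugation by $G_\Q$ and by twisting by de Rham characters. By (1), it is also preserved by restriction to CM extensions and by tensor products, provided that the result is irreducible and regular.

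\subsubsection{Deformation rings}
We use components for both $\cG_d$ and $\GL_d$; at a place which splits in $F$ they are the same thing. All components are taken geometrically irreducible. A local representation is \emph{pure} if its Weil--Deligne representation is. We need three standard facts.
\begin{enumerate}
\item[(L1)] Components are stable under conjugation by elements with trivial reduction \cite[Lem.~3.4.1]{BG}. Components for the trivial residual representation are stable under $\GL_d(\Zbar_p)$ \cite[Lem.~1.2.2]{BLGGT}.
\item[(L2)] A pure point lies on a unique component \cite[Cor.~3.3.5]{BG}. Good representations are pure at all finite places, by Theorem~\ref{thm:systems} and \cite{Car12,Car14}.
\item[(L3)] A product of components is irreducible \cite[Lem.~3.3]{BLGHT}. Hence the restriction or dual of a component, and the tensor product of two components, are each contained in a component.
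\end{enumerate}
Suppose that $v\nmid p$ and that $\bar s$ and $\mu$ are unramified at $v$. The lifts which are trivial on the inertia group of $F$ then form a component, which we call \emph{unramified}. This holds even if $v$ ramifies in $F$: the relevant quotient of $G_{F_v^+}$ has $p$-cohomological dimension one, so these lifts form a smooth space of the full dimension $d^2$.

Let $\bar s\colon G_F\to\GL_d(\Fbar_p)$ be odd and polarized. Let $d_0$ be the largest dimension of an irreducible constituent of $\bar s$ on the closed subgroup generated by the Sylow pro-$p$ subgroups. Call $\bar s$ \emph{tractable} if $p\nmid d$, $p\ge2(d_0+1)$, and $\bar s|_{G_{F(\zeta_p)}}$ is irreducible. Then $\bar s(G_{F(\zeta_p)})$ is adequate \cite[Thm.~A.9]{Tho12}. Reasonable representations are tractable.

A \emph{deformation problem} $\cS$ over $F$ consists of:
\begin{itemize}
\item a tractable $\bar s$, a prolongation $\bar\rho$, and a de Rham lift $\mu$ of the multiplier;
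\item for each finite place $v$ of $F^+$, an embedding $\iota_v\colon\Qbar\to\Qbar_q$ inducing $v$, which fixes a decomposition group, and a component $C_v$ with multiplier~$\mu$.
\end{itemize}
We require $C_v$ to be regular for $v\mid p$ and unramified for almost all $v$. Let $R_\cS$ be the universal deformation $\cO$-algebra. It is topologically generated by traces \cite[Lem.~2.1.12]{CHT}. Its $\Qbar_p$-points are the \emph{lifts of type~$\cS$}.

There are totally real Galois extensions of $\Q$, linearly disjoint from any given number field, with arbitrarily large completions at finitely many given primes \cite[Lem.~4.1.2]{CHT}. We call the compositum with such a field a \emph{local base change}. It can be chosen to preserve tractability and the condition $\zeta_p\notin F$, and to make the places above finitely many primes split in $F/F^+$.

\subsubsection{Automorphy lifting}

\begin{thm}[{\cite[Thms.~4.3.1, 4.5.1]{BLGGT}}]\label{thm:PD}
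Let $\bar s,\bar\rho,\mu$ be as in a deformation problem, with $\zeta_p\notin F$. Let $S$ be a finite set of places of $F^+$ which split in $F$, containing those above $p$ and those where $\bar\rho$ or $\mu$ ramifies. For $v\in S$ let $\rho_v$ be a local lift, regular and potentially diagonalizable if $v\mid p$. Then $\bar\rho$ has a lift with multiplier $\mu$, unramified outside $S$, which shares a component with $\rho_v$ for each $v\in S$. This lift is potentially automorphic, with the same freedom in the choice of field as in Theorem~\ref{thm:systems}.
\end{thm}

We apply this only when $\rho_v$ is a sum of crystalline characters for $v\mid p$.

\begin{thm}[\cite{Tho12,Cal,Tho17}]\label{thm:RT}
Let $r$ be an automorphic lift of type $\cS$. Suppose that every place of $F^+$ which divides $p$, or at which the prolongation of $r$ ramifies, splits in $F$. Then $R_\cS$ is finite over $\cO$, and every lift of type $\cS$ is automorphic.
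\end{thm}

This statement combines three references. It is Thorne's minimal lifting theorem \cite[Thms.~7.1, 10.1]{Tho12}, extended to potentially semistable components by Calegari \cite[Thm.~7.1]{Cal}. Both conclusions come from one patching argument. That argument needs $r$ to lie on a single component at each place, which is (L2).

The same input is used in \cite{CEG}, with $\zeta_p\notin F$. We allow $\zeta_p\in F$, because a Galois closure can contain $\zeta_p$ when the original fields do not. The patching in this case is carried out in \cite[Prop.~2.21, Thm.~5.1]{Tho17}. What changes is the count of generators over the local rings, and this does not involve the conditions at $p$. Explicitly, $\ad\bar s(1)=\ad^0\bar s(1)\oplus\F$. Taylor--Wiles primes of level $N$ cut the dual Selmer group down to a subspace of $\Hom(\Gal(F(\zeta_{p^N})/F^+),\F)$, which has dimension at most one. In the Greenberg--Wiles formula this is offset by $h^0(F^+,\ad\bar s(1))=1$.

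\section{Globally realizable representations}

\subsection{Components up to base change}\label{ss:approx}
Let $z$ be a pure representation of an open subgroup of $G_{\Q_q}$, valued in $\GL_d(\Zbar_p)$, and let $C$ be a component. Write $z\approx C$ if, on some open subgroup on which both residual representations are trivial, the restriction of $C$ lies in the component through $z$. For pure $z'$, write $z\approx z'$ if $z$ and $z'$ lie on a common component on some such subgroup.

By (L1)--(L3), these conditions persist on smaller subgroups and depend only on $\GL_d(\Zbar_p)$-conjugacy classes. Moreover $\approx$ is an equivalence relation on pure representations, and $z\approx z'\approx C$ implies $z\approx C$. The relation respects duals, tensor products and Hodge--Tate weights, and is unaffected by twists of finite order.

For a representation $r$ of $G_M$ and an embedding $\iota\colon\Qbar\to\Qbar_q$, let $r_\iota$ be the resulting representation of an open subgroup of $G_{\Q_q}$. Up to conjugacy it depends only on $\iota|_M$. For $\sigma\in G_\Q$, the conjugate ${}^\sigma r(g)=r(\sigma^{-1}g\sigma)$ satisfies $({}^\sigma r)_\iota=r_{\iota\sigma}$.

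The only property of a globally realizable component $C$ that we use is this:
\begin{equation}\label{eq:GR}
r_\kappa\approx C\quad\text{for some good $r$ with reasonable reduction and some }\kappa\colon\Qbar\to\Qbar_p .
\end{equation}

We also need some pure diagonal representations. Fix a crystalline character $\chi$ of $G_{\Q_p}$ which is pure of weight zero, has trivial reduction, and has nonzero Hodge--Tate weight. For example, take a power of the crystalline character with Frobenius eigenvalue $\pi/\pi^c$, where $\pi$ generates a power of a split prime above $p$ in an imaginary quadratic field. For $N\ge1$ put
\[
D_d(N)=\bigoplus_{i=1}^d\chi^{(2i-d-1)N}.
\]
This is pure, regular and self-dual. Its tensor product with any given regular representation is regular for large $N$, and
\begin{equation}\label{eq:D}
D_n(N)\otimes D_h(nN)\cong D_{hn}(N).
\end{equation}

\subsection{Descent}
This subsection records the Khare--Wintenberger method. Fix a $d$-dimensional deformation problem $\cS$ over~$F$.

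\begin{lem}\label{lem:dim}
If $\zeta_p\notin F$, then $\dim R_\cS\ge1$. If $\zeta_p\in F$ and $v_0\mid p$ splits in $F$, the same holds after twisting $C_{v_0}$ by a character of finite $p$-power order.
\end{lem}

\begin{proof}
Let $G$ be a reductive group and $\fg^0$ the Lie algebra of its derived group. By \cite[Prop.~4.2.6]{BG}, an odd $G$-valued problem with regular Hodge types and $H^0(F^+,(\fg^0)^*(1))=0$ has a deformation ring of dimension at least one. The bound comes from a presentation over the equidimensional local rings, so it holds for any choice of components. If $\zeta_p\notin F$, apply this with $G=\cG_d$; see \cite[Cor.~5.1.1]{BG}.

Suppose that $\zeta_p\in F$. As $p\nmid d$, lifting $\bar\rho$, globally or locally, amounts to lifting its projectivization and its determinant separately. Each $C_v$ is accordingly a product of two components, the second of which fixes the determinant on inertia. Thus $R_\cS=R^{\mathrm{proj}}\widehat\otimes R^{\det}$. Since $H^0(F,\ad^0\bar s)=0$, the bound applies to $R^{\mathrm{proj}}$, with $G=\PGL_d\rtimes\Z/2$. It remains to find a point of $R^{\det}$.

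One lift of $\det\bar s$ with the right multiplier is its Teichm\"uller lift times the square root of the pro-$p$ part of $\mu^d$. The others differ from it by characters $\xi$ with trivial reduction and $\xi\xi^c=1$. The local conditions prescribe $\xi$ on the minus part of the pro-$p$ completion of $\prod_w\cO_{F_w}^\times$. By class field theory, $\xi$ exists if the prescribed character is trivial on $(\cO_F^\times\otimes\Z_p)^-$, which is the group of $p$-power roots of unity in $F$. Twisting $C_{v_0}$ by $\eta$ multiplies the restriction to this group by $\eta^{2d}$, so we can make it trivial.
\end{proof}

Let $L/F$ be a Galois CM extension with $\bar s|_{G_L}$ tractable. Every place $u\mid v$ of $L^+$ is induced by an embedding $\iota_u$ which agrees with $\iota_v$ on $F$, since $G_{F^+}=G_FG_{L^+}$. Choose such embeddings, and components containing the restrictions of the $C_v$. This gives a problem $\cS|_L$.

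\begin{defn}
A \emph{witness} for $\cS$ is a good lift $r$ of $\bar s|_{G_L}$ with multiplier $\mu|_{G_{L^+}}$, for some $L$ and $(\iota_u)$ as above, such that $r_{\iota_u}\approx C_v$ for all finite places $u\mid v$.
\end{defn}

\begin{prop}\label{prop:descent}
If $\cS$ has a witness, then $R_\cS$ is finite over $\cO$ and every lift of type $\cS$ is good. If also $\zeta_p\notin F$, then such a lift exists.
\end{prop}

\begin{proof}
Let $r$ over $L$ be a witness. After a local base change, the restriction of each $C_v$ lies in the component through $r_{\iota_u}$ over the completion of $L$ itself, and the splitting hypothesis of Theorem~\ref{thm:RT} holds. By Theorem~\ref{thm:systems} we may also assume that $r$ is automorphic. Let $\cS'$ be the problem over $L$ given by the components through $r$. Restriction defines a map $R_{\cS'}\to R_\cS$, which is finite by \cite[Lem.~1.2.3]{BLGGT}. So Theorem~\ref{thm:RT} shows that $R_\cS$ is finite over $\cO$, and that $s|_{G_L}$ is automorphic for every lift $s$ of type $\cS$. The last assertion now follows from Lemma~\ref{lem:dim}.

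To see that $s$ is good, write $1=\sum n_i\Ind_{H_i}^{\Gal(L/F)}\psi_i$, with $H_i$ solvable and $\psi_i$ a character. By solvable descent \cite[Lem.~2.2.2]{BLGGT}, $s$ is automorphic over $L^{H_i}$, so it lies in a compatible system $\{s_{i,\lambda}\}$ there. Choose $\lambda$ at which the system of $s|_{G_L}$ is convenient. The virtual representation $s_\lambda=\sum n_i\Ind(s_{i,\lambda}\otimes\psi_i)$ of $G_F$ has dimension $d$ and the same Frobenius traces as~$s$.

Mackey's formula expresses $\langle s_\lambda,s_\lambda\rangle$ through the dimensions of spaces of homomorphisms between representations which are irreducible on $G_L$. Each dimension is $1$ or $0$ according to whether the Frobenius traces agree. The same computation applies to $s$, so $\langle s_\lambda,s_\lambda\rangle=\langle s,s\rangle=1$. Hence $s_\lambda$ is a true representation.

It is regular and convenient, because its restriction to $G_L$ is. By Chebotarev, $s_\lambda^c\cong s_\lambda^\vee\otimes\mu_\lambda$, and by Schur's lemma the pairing is the symmetric one which exists over $L$. So $s_\lambda$ is good by Theorem~\ref{thm:systems}(3), and its system contains~$s$.
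\end{proof}

\begin{cor}\label{cor:seed}
Suppose that $\zeta_p\notin F$. Suppose that each $v\mid p$ splits in $F$, that $\bar s$ is trivial at $v$, and that $C_v$ is the component through $D_d(N)$. Then there is a good lift of type~$\cS$.
\end{cor}

\begin{proof}
Make a local base change $L$ over which the ramified places split. Apply Theorem~\ref{thm:PD} over $L$. Above $p$, take $\rho_u=D_d(N)$. Elsewhere, take a point of the component of $\cS|_L$ which lies on no other component. The resulting lift, restricted to a field over which it is automorphic, is a witness for~$\cS$.
\end{proof}

\section{Compatible systems}

In this section we prove Theorem~\ref{thm:B}. Fix a CM field $M$ and integers $n<m$. Call an $m$-dimensional representation \emph{large} if its monodromy group contains $\SL_m$.

\subsection{Representation theory}

\begin{lem}\label{lem:unique}
Let $x,x'$ be $n$-dimensional and $y,y'$ be $m$-dimensional representations of $G_M$, with $y$ large. Then the monodromy group of $x\otimes y$ contains $1\otimes\SL_m$. Every isomorphism $x\otimes y\to x'\otimes y'$ is a tensor product of two linear maps. These give isomorphisms $x\cong x'\otimes\xi^{-1}$ and $y\cong y'\otimes\xi$ for a character~$\xi$.
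\end{lem}

\begin{proof}
The Lie algebra of the monodromy group of $x\oplus y$ has a subalgebra mapping isomorphically onto $\fsl_m$. It maps to zero in $\fgl_n$, as $n<m$. This proves the first claim.

For the same reason, $1\otimes\fsl_m$ is the only subalgebra of $\fgl_n\otimes1+1\otimes\fgl_m$ isomorphic to $\fsl_m$. An isomorphism $x\otimes y\to x'\otimes y'$ therefore normalizes it, and so normalizes the algebra $1\otimes M_m$. By Skolem--Noether it is a tensor product. The last claim follows because the factors of a nonzero pure tensor are unique up to scalars.
\end{proof}

We use the following theorem of Hui \cite[Thm.~3.19, Rem.~3.22]{Hui}, which refines one of Serre; see also \cite[Thm.~2.9]{HL}. Let $G_\lambda$ be the monodromy groups of a semisimple compatible system. Let $\mathbf T_\lambda'\subset\mathbf T_\lambda$ be maximal tori of the derived group of $G_\lambda^\circ$ and of $G_\lambda^\circ$. Then the chain $\mathbf T'_\lambda\subset\mathbf T_\lambda\subset\GL_d$ is independent of $\lambda$ up to conjugacy. So we may identify the spaces $X^*(\mathbf T_\lambda)_\Q$ in a way that matches the weights, and also the subspaces fixed by the Weyl groups.

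\begin{lem}\label{lem:factor}
Let $\{t_\lambda\}$ be a regular compatible system with a member $a\otimes b$, where $\dim a=n$ and $b$ is large. Then every $t_\lambda$ is a tensor product $x\otimes y$, with $\dim x=n$ and $y$ large.
\end{lem}

\begin{proof}
Start with the member $a\otimes b$. By Lemma~\ref{lem:unique}, we may choose a maximal torus $\mathbf T$ which contains the diagonal torus of $1\otimes\SL_m$. Its $nm$ weights are distinct, because the Hodge--Tate cocharacter is regular and factors through the identity component of the monodromy group.

The weights of $\ad(a\otimes b)$ are the sums $\alpha+\beta$ of a weight of $\ad a$ and a weight of $\ad b$. Let $X_a$ and $X_b$ be the subspaces of $X^*(\mathbf T)_\Q$ spanned by the $\alpha$ and by the $\beta$. Restricting to $\SL_m$ shows that $X_a\cap X_b=0$. The nonzero $\beta$ form the root system $\Phi=\{e_i-e_j\}$ of $\SL_m$. A nonzero weight $\alpha+\beta$ has multiplicity
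\[
\begin{cases}
\text{exactly }n&\text{if }\alpha=0,\\
\text{less than }n&\text{if }\alpha\neq0\text{ and }\beta\ne0,\\
\text{at least }m&\text{if }\beta=0.
\end{cases}
\]
In the middle case we use that a set of $n$ distinct weights is not stable under a nonzero translation. Hence every automorphism of $X^*(\mathbf T)_\Q$ which preserves the weights also preserves $\Phi$, $X_a$ and~$X_b$.

Now let $G$ be the monodromy group of $t_\lambda$, and identify its maximal torus with $\mathbf T$. Let $\gamma$ be a root of $G^\circ$. It is a weight of $\ad t_\lambda$, so it lies in $X_a\oplus X_b$. The reflection $s_\gamma$ preserves both summands and its $(-1)$-eigenspace is $\Q\gamma$. So $\gamma\in X_a$ or $\gamma\in\Phi$.

If $\gamma\in X_a$, then $s_\gamma$ is trivial on $X_b$. If $\gamma=e_i-e_j$, then $s_\gamma$ is the transposition $(i\,j)$ in the Weyl group of $\SL_m$. Indeed, both are reflections which negate $\gamma$ and preserve the finite spanning set of weights, so their product is unipotent of finite order.

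Thus the Weyl group of $G^\circ$ acts on $X_b$ through a subgroup of $S_m$ generated by transpositions. By Hui's theorem it fixes no nonzero vector of $X_b$. So this subgroup is transitive, and hence is $S_m$. It follows that $\Phi$ is an irreducible factor of the root system of $G^\circ$, with the same coroots as for $a\otimes b$.

The corresponding ideal $\fsl_m$ is normalized by $G=G^\circ N_G(\mathbf T)$. Its weights show that it acts by $n$ copies of the standard representation. In a suitable basis, therefore, $1\otimes\SL_m\subset G\subset\GL_n\otimes\GL_m$. By Tate's theorem \cite[Prop.~5.3]{Con}, the resulting map $G_M\to\PGL_n$ lifts to a representation $x$ ramified at finitely many places. The equation $t_\lambda=x\otimes y$ then defines~$y$.
\end{proof}

\subsection{Galois representations}
The next lemma is a special case of the lifting results of Patrikis \cite{Pat}. We give a direct proof.

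\begin{lem}\label{lem:crys}
Let $x,y$ be $l$-adic representations of $G_M$, with $x$ polarized and $x\otimes y$ crystalline above $l$. Then $x\otimes\theta$ and $y\otimes\theta^{-1}$ are crystalline above $l$ for some character $\theta$ of~$G_M$.
\end{lem}

\begin{proof}
At each place above $l$ a local character with this property exists, by the main theorem of \cite{DM}. View these characters together as a character $\theta_l$ of $(\cO_M\otimes\Z_l)^\times$. In the same way, the multiplier $\nu$ of $x$ gives a character $\nu_l$.

Since $x^c\cong x^\vee\otimes\nu$, the character $\theta_l\theta_l^c\nu_l$ occurs in a tensor product of crystalline representations. So it equals $\prod_\tau\tau^{k_\tau}$, where $\tau$ runs over the embeddings of $M$ in $\Qbar_l$. It is fixed by $c$, so $k_{\tau c}=k_\tau$. Multiply $\theta_l$ by the product of the $\tau^{-k_\tau}$ over a CM type. This is a crystalline twist, and it makes $\theta_l\theta_l^c\nu_l=1$.

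As $\nu$ is global, $\nu_l$ has finite order on $\cO_M^\times$. So $\theta_l$ has finite order on $\cO_{M^+}^\times$, and hence on $\cO_M^\times$. By Chevalley's theorem \cite{Che}, it is trivial on a congruence subgroup of the units of level prime to $l$. Class field theory now gives~$\theta$.
\end{proof}

\begin{lem}\label{lem:odd}
Let $x,y$ be polarized de Rham $l$-adic representations of $G_M$. If $t=x\otimes y$ is good and convenient, then $x$ and $y$ are odd.
\end{lem}

\begin{proof}
Let $r$ be irreducible, regular and polarized, of dimension $d$ and multiplier $\nu$. The $G_{M^+}$-module $\ad r$ is self-dual. It has no invariants, since $c$ acts by $-1$ on scalars, and $\ad r(1)$ has none since $r\not\cong r(1)$. At each embedding, $\ad r$ has $d(d-1)/2$ negative Hodge--Tate weights. The fixed space of $c_v$ is an orthogonal or symplectic Lie algebra, of dimension $d(d+\nu(c_v))/2$. So the Euler characteristic formula for Bloch--Kato Selmer groups \cite[II.2.2]{FPR} reads
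\begin{equation}\label{eq:euler}
\begin{split}
h^1_f(M^+,\ad r)-h^1_f(M^+,\ad r(1))
&=\sum_{v\mid\infty}\Bigl(\frac{d(d-1)}2-\frac{d(d+\nu(c_v))}2\Bigr)\\
&=-d\cdot\#\{v\mid\infty:\nu(c_v)=1\}.
\end{split}
\end{equation}

By Theorem~\ref{thm:systems}, $t$ becomes automorphic over a CM field $L$ with $\zeta_l\notin L$ and $\bar t(G_{L(\zeta_l)})$ adequate. For such a representation, \cite[Thm.~A]{All} gives $H^1_f(M^+,\ad t)=0$. As $t$ is odd, \eqref{eq:euler} gives $H^1_f(M^+,\ad t(1))=0$ too.

The map $X\mapsto X\otimes1$ makes $\ad x$ a direct summand of the $G_{M^+}$-module $\ad t$. So both Selmer groups vanish for $x$, and \eqref{eq:euler} shows that $x$ is odd. The same applies to~$y$.
\end{proof}

\subsection{Factorization of compatible systems}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $t_\lambda$ be a convenient member of the system of $a\otimes b$. Write $t_\lambda=x\otimes y$ by Lemma~\ref{lem:factor}. Apply Lemma~\ref{lem:unique} to the isomorphism of $t_\lambda^c$ with a twist of $t_\lambda^\vee$. It shows that the pairing on $t_\lambda$ is a product of pairings on $x$ and $y$, each equivariant up to a character of $G_M$. The product is symmetric, so each pairing is symmetric or alternating. Hence each character is fixed by $c$, and one of its two extensions to $G_{M^+}$ makes the pairing a polarization.

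By Lemma~\ref{lem:crys} we may assume that $x$ and $y$ are crystalline above the residue characteristic of $\lambda$. They are then regular and convenient, because their product is. They are odd by Lemma~\ref{lem:odd}, and so good by Theorem~\ref{thm:systems}(3).

The tensor product of their compatible systems is the system of $t_\lambda$. So $a\otimes b\cong x'\otimes y'$ for $p$-adic members $x',y'$ of these systems. By Lemma~\ref{lem:unique}, $a\cong x'\otimes\xi^{-1}$ and $b\cong y'\otimes\xi$. The character $\xi$ is de Rham, since it occurs in $b\otimes y'^\vee$. The multipliers of $b$ and $y'\otimes\xi$ agree, as both are odd and $b$ has no nontrivial self-twist. Those of $a$ and $x'\otimes\xi^{-1}$ then agree, since those of the products do. So $a$ and $b$ are good.
\end{proof}

\section{Building lifts}

Fix $n\ge1$ and $p>2(n+1)$. Put $m=hn$, where $h=2$ if $n\ge2$ and $h=3$ if $n=1$. Thus $n<m$ and $3\le m<p$. Let $k$ be an imaginary quadratic field in which $p$ splits.

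\subsection{An auxiliary representation}
Let $\Gamma=\mu_3^m\rtimes S_m\subset\GL_m(\Zbar_p)$ be the group of monomial matrices whose nonzero entries are cube roots of unity. It has order prime to $p$ and is irreducible modulo~$p$.

\begin{lem}\label{lem:aux}
Let $L\supset k$ be a number field. There is a representation $\beta\colon G_k\to\Gamma$ such that:
\begin{enumerate}
\item $\beta$ is polarized with multiplier $\delta$, it is trivial at the places above $p$, and $\beta(G_L)=\Gamma$;
\item if $k\subset M\subset L$ and $M$ is CM, then every regular de Rham lift of $\bar\beta|_{G_M}$ is large.
\end{enumerate}
\end{lem}

\begin{proof}
By weak approximation, choose $f\in\Q[X]$ of degree $m$ which splits over $\Q_p$, has a real root $\alpha$ and a nonreal root, and has Galois group $S_m$ over $L$. The last condition is obtained by imposing every factorization type at primes which split completely in $L$. Put $P=k(\alpha)$; it is stable under~$c$.

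Choose a prime $q\ne p$ which splits completely in $PL(\zeta_3)$, and a place $u\mid q$ of $P$. By Grunwald--Wang there is a character $\phi\colon G_P\to\mu_3$ which is ramified at $u$ and trivial at the other places above $pq$. Put $\beta=\Ind_{G_P}^{G_k}(\phi/\phi^c)$. It is trivial above $p$, and it is polarized by the symmetric pairing
\[
\langle\varphi,\varphi'\rangle=\sum_{g\in G_P\backslash G_k}\varphi(g)\varphi'(cgc).
\]
The group $\beta(G_L)$ surjects onto $S_m$. It contains the image of inertia at the place of $k$ below $u$. As $u^c$ lies over the other place of $k$, this image is one factor of $\mu_3^m$. So $\beta(G_L)=\Gamma$, which proves (1).

Let $b$ be a lift as in (2), and $\fg$ the Lie algebra of its monodromy group. The kernel of $b(G_M)\to\Gamma$ is pro-$p$. By Schur--Zassenhaus, we may conjugate $b$ by a matrix with trivial reduction so that $\Gamma\subset b(G_M)$. The matrix units $E_{ij}$ with $i\ne j$ are eigenvectors for distinct nontrivial characters of $\mu_3^m$, and $S_m$ permutes them transitively. So either $\fg$ contains all of them, and $b$ is large, or $\fg$ is diagonal.

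Suppose that $\fg$ is diagonal. By regularity its $m$ weights are distinct, so $b(G_M)$ permutes the coordinate lines, in the same way as $\beta$ does. Thus $b$ is induced from a de Rham character of $G_{M(\alpha)}$. By Weil's description of algebraic Hecke characters, the Hodge--Tate weight of this character at an embedding depends only on the restriction of the embedding to the maximal CM subfield. That subfield contains $M$. It is not all of $M(\alpha)$, because $\Q(\alpha)$ has both real and complex places. So two weights of $b$ coincide, a contradiction.
\end{proof}

\subsection{Local swapping}
Let $M\supset k$ be a CM field, so that the places of $M^+$ above $p$ split in $M$. Call a good $n$-dimensional $p$-adic representation of $G_M$ \emph{prepared} if its reduction is irreducible on $G_{M(\zeta_p)}$ and trivial at the places above~$p$.

Let $T$ be a set of embeddings $\Qbar\to\Qbar_p$ which induce distinct places of $M^+$. A \emph{modification} of a good representation $a$ \emph{by} $(z_\iota)_{\iota\in T}$ is a good lift $a'$ of $\bar a$, with the same multiplier as $a$, such that:
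\begin{itemize}
\item $a'_\iota\approx z_\iota$ for $\iota\in T$;
\item $a'_\iota\approx a_\iota$ for every embedding $\iota$ which induces any other finite place of $M^+$.
\end{itemize}

\begin{lem}[Swapping]\label{lem:swap}
Let $a$ be prepared. Take $\beta$ as in Lemma~\ref{lem:aux}, with $L$ containing $M(\zeta_p)$ and the splitting field of $\bar a$. Let $b$ be a good lift of $\bar\beta|_{G_M}$ with $a\otimes b$ regular. Suppose that $b_\iota\approx z_\iota\otimes D$ for $\iota\in T$, where $z_\iota$ and $D$ are pure representations of the decomposition group, of dimensions $n$ and $h$, with trivial reduction. Then $a$ has a modification by $(z_\iota)$, and $b$ has a modification by $(a_\iota\otimes D)$.
\end{lem}

\begin{proof}
The image of $G_{M(\zeta_p)}$ under $(\bar a,\bar b)$ is $\bar a(G_{M(\zeta_p)})\times\Gamma$, so $\bar a\otimes\bar b$ is irreducible on this group. Sylow pro-$p$ subgroups act trivially on $\bar b$, so $d_0\le n$. Hence $\bar a\otimes\bar b$ is tractable, and $a\otimes b$ is good.

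Let $\cS_1$ be the problem for $\bar a$, with the multiplier of $a$, whose components pass through $z_\iota$ at $T$ and through $a$ elsewhere. Define $\cS_2$ for $\bar b$ in the same way, using $a_\iota\otimes D$ at $T$. By Lemma~\ref{lem:dim}, we may assume that $R_1=R_{\cS_1}$ and $R_2=R_{\cS_2}$ have dimension at least one. This may require twists of finite order, but these do not affect~$\approx$.

Let $\cS$ be the problem for $\bar a\otimes\bar b$ whose components contain the tensor products of those of $\cS_1$ and $\cS_2$. For $\iota\in T$ we have
\[
z_\iota\otimes(a_\iota\otimes D)\cong a_\iota\otimes(z_\iota\otimes D)\approx a_\iota\otimes b_\iota .
\]
This shows that all three problems are regular, and that $a\otimes b$ is a witness for $\cS$. So $R_\cS$ is finite over $\cO$, by Proposition~\ref{prop:descent}. The tensor product defines a map $R_\cS\to R_1\widehat\otimes R_2$.

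Let $\mathfrak q$ be a prime of $R_1$ containing $\varpi$, and $a_{\mathfrak q}$ the representation over $R_1/\mathfrak q$. The map $R_\cS\to R_1/\mathfrak q$ classifying $a_{\mathfrak q}\otimes\bar b$ has as its image a finite local domain, which must be $\F$. So $a_{\mathfrak q}$ is trivial on $\ker\bar a\cap\ker\bar b$. Its traces are then algebraic over $\F$, so they lie in $\F$, and $R_1/\mathfrak q=\F$. Thus $R_1/\varpi$ is Artinian and $R_1$ is finite over $\cO$. The same argument applies to~$R_2$.

Both rings therefore have $\Qbar_p$-points $a'$ and $b'$. The product $a'\otimes b'$ is of type $\cS$, so it is good by Proposition~\ref{prop:descent}. By Lemma~\ref{lem:aux}, $b'$ is large. By Theorem~\ref{thm:B}, $a'$ and $b'$ are good, and they are the required modifications.
\end{proof}

\begin{prop}[Copying]\label{prop:copy}
Let $a$ and $r$ be prepared representations of $G_M$, with $a_\iota\otimes r_\iota$ regular for $\iota\in T$. Then $a$ has a modification by $(r_\iota)_{\iota\in T}$.
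\end{prop}

\begin{proof}
Take $\beta$ as in Lemma~\ref{lem:aux}, with $L$ containing $M(\zeta_p)$ and the splitting fields of $\bar a$ and $\bar r$. Let $N$ be large, and put $D=D_h(nN)$. Apply Corollary~\ref{cor:seed} to $(\bar\beta,\delta)$ over $k$, using components through $\beta$ away from $p$, and restrict to $G_M$. As $D_m(N)$ is self-dual, we obtain from \eqref{eq:D} a good lift $b$ with
\[
b_\iota\approx D_n(N)\otimes D\qquad\text{for every }\iota\colon\Qbar\to\Qbar_p .
\]

Since $N$ is large, $r\otimes b$ is regular. Lemma~\ref{lem:swap}, applied to $r$ and $b$, gives a modification $b'$ of $b$ by $(r_\iota\otimes D)$. The product $a\otimes b'$ is also regular. Indeed, it has the weights of $(a_\iota\otimes r_\iota)\otimes D$ at $\iota\in T$, the polarization takes care of the conjugate places, and it has the weights of $a\otimes b$ elsewhere. Now apply Lemma~\ref{lem:swap} to $a$ and~$b'$.
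\end{proof}

\subsection{The main theorem}
Take an elliptic curve over $\Q$ whose mod~$p$ representation has image $\GL_2(\F_p)$, such as $y^2+y=x^3-x$ \cite[\S5.5]{Ser}. Let $\bar e$ be the reduction of $\Sym^{n-1}$ of its Tate module. The Weil pairing gives a $(-1)^{n-1}$-symmetric form $(\,,)$ on this symmetric power. Over any CM field, the symmetric pairing $(u,cu')$ is an odd polarization, with multiplier $\varepsilon^{n-1}\delta^n$.

The representation $\bar e$ is tractable over \emph{every} CM field $M$. To see this, embed $M(\zeta_p)$ in a CM field $M'$ which is Galois over $\Q$. As $c$ is central in $\Gal(M'/\Q)$, the image of $G_{M'}$ in $\GL_2(\F_p)$ contains all commutators with $\diag(1,-1)$. These generate $\SL_2(\F_p)$, on which $\Sym^{n-1}$ is irreducible.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $\cS$ be the problem given by the $C_v$ and by the unramified components outside $S$. By Proposition~\ref{prop:descent}, it suffices to find a witness for $\cS$. For each $v\mid p$, use \eqref{eq:GR} to choose a good $r_v$ over a CM field $E_v$, with reasonable reduction, and an embedding $\kappa_v$, such that
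\[
z_v:=(r_v)_{\kappa_v}\approx C_v .
\]
Fix $N$ such that every $D_n(N)\otimes z_v$ is regular.

Let $\Omega$ be a Galois number field containing $\zeta_p$, $F$, the $E_v$, and the splitting fields of $\bar s$, $\bar e$ and the $\bar r_v$. Choose $k\not\subset\Omega$. Let $M_0$ be a local base change of $k$ which is linearly disjoint from $\Omega$ over $\Q$, and whose $p$-adic completions contain those of $\Omega$. Put $F_1=FM_0$. Then $\bar s$ is reasonable over $F_1$, and $\bar r_v$ is reasonable over $E_vM_0$. These two representations, and $\bar e|_{G_{M_0}}$, are trivial above $p$. Fix a problem $\cS|_{F_1}$, with embeddings $\iota_u$.

By Corollary~\ref{cor:seed}, $\bar e|_{G_{M_0}}$ has a good lift $e_0$ with multiplier $\varepsilon^{n-1}\delta^n$ which, at each $p$-adic embedding, has the Hodge--Tate weights of $D_n(N)$ up to translation. So $(e_0)_\iota\otimes z_v$ is regular for every $p$-adic $\iota$ and every~$v$.

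\smallskip
\emph{Step 1: put each component on a lift of $\bar e$.} Apply Proposition~\ref{prop:copy} over $E_vM_0$ to $e_0$ and $r_v$, with $T=\{\kappa_v\}$. This gives a good lift $e_v$ of $\bar e$ with $(e_v)_{\kappa_v}\approx z_v$.

\smallskip
\emph{Step 2: fill all the places above $p$.} Let $M$ be a CM field, Galois over $\Q$, which contains $F_1$ and all the $E_v$. For each place of $M^+$ above a $p$-adic place $u$ of $F_1^+$, choose one embedding $\iota$ which induces it and agrees with $\iota_u$ on $F_1$. Let $v$ be the place of $F^+$ below, and choose $\sigma\in G_\Q$ with $\iota\sigma=\kappa_v$.

The conjugate ${}^\sigma e_v$ again has reduction isomorphic to $\bar e$, so its restriction to $G_M$ is prepared. It satisfies $({}^\sigma e_v)_\iota\approx z_v$. Starting from $e_0|_{G_M}$, apply Proposition~\ref{prop:copy} once for each chosen $\iota$, with $T=\{\iota\}$ and $r={}^\sigma e_v|_{G_M}$. The regularity hypothesis holds because each place is modified only once. We obtain a good lift $e'$ of $\bar e|_{G_M}$ with $e'_\iota\approx z_v$ at each chosen $\iota$, and with $e'_\iota\approx(e_0)_\iota$ away from~$p$.

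\smallskip
\emph{Step 3: descend to $F_1$.} Consider the problem for $\bar e|_{G_{F_1}}$, with the embeddings $\iota_u$, whose components pass through $z_v$ at $u\mid v\mid p$ and through $e_0$ elsewhere. Then $e'$ is a witness for it. As $\zeta_p\notin F_1$, Proposition~\ref{prop:descent} gives a good lift $e$ over $F_1$ with $e_{\iota_u}\approx z_v$ for all $u\mid v\mid p$.

\smallskip
\emph{Step 4: pass from $\bar e$ to $\bar s$.} By Corollary~\ref{cor:seed}, $\bar s|_{G_{F_1}}$ has a good lift $s_0$ with multiplier $\mu$ which lies on the components through $D_n(N)$ above $p$, and on those of $\cS|_{F_1}$ elsewhere. Apply Proposition~\ref{prop:copy} to $s_0$ and $e$, with $T=\{\iota_u:u\mid p\}$. The resulting lift $s_1$ satisfies $(s_1)_{\iota_u}\approx C_v$ for all finite places $u\mid v$. It is therefore a witness for~$\cS$.
\end{proof}

\end{document}
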